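# Covering Numbers of Individual Conjugacy Classes in General Linear Groups over Arbitrary Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $F$ be any field and $n\ge3$. Let $C$ be a noncentral conjugacy class of $\mathrm{GL}_n(F)$ whose largest eigenspace, over an algebraic closure, has codimension $r$. We prove that the least $k$ for which $C^k$ is a whole determinant fibre satisfies
$$\lceil n/r\rceil\le k\le\lceil n/r\rceil+2 .$$
For every $r\ge2$, both bounds are attained. We determine $k$ exactly when $n\ge r^2+26r$, and the leading term of this range cannot be lowered. Over $\mathbb F_2$ the value is $\lceil n/r\rceil$ as soon as $n>7r$. We also prove versions for special linear classes and for products of different classes.

## 1 Introduction

Fix an invertible matrix, the *seed*, and form words whose *letters* are its conjugates. All words of a given length have the same determinant. The covering problem asks how long the words must be before nothing else restricts their value.

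Write $\mathcal D(a)=\{X\in\mathrm{GL}_n(F):\det X=a\}$ for a *determinant fibre*. For a noncentral class $C$ of determinant $d$, let $\operatorname{cn}(C)$ be the least $k\ge1$ with $C^k=\mathcal D(d^k)$. Cooke [2, Theorems 5.5 and 5.9] proved that for $n\ge3$
$$\max_C\operatorname{cn}(C)=n+[\mu_n(F)\ne\{1\}],$$
and that this is also the conjugation diameter of $\mathrm{SL}_n(F)$. Here $\mu_n(F)$ is the group of $n$th roots of unity, and $[\,\cdot\,]$ is $1$ or $0$ according as the condition holds or fails. This formula describes the slowest seed, a transvection. We ask the same question of each seed separately.

### 1.1 Covering by one class

The *deviation rank* of $g$ at $\zeta$ is $\rho_\zeta(g)=\operatorname{rank}(g-\zeta I)$. Its minimum over $\zeta\in\overline F$ is the *minimum rank* $\delta(g)$, also known as the support. A letter of minimum rank $r$ moves only $r$ independent directions, so at least $n/r$ letters are needed. Two more always suffice.

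**Theorem 5.2 (Covering by one class).** *Let $F$ be a field, $n\ge3$, and $C$ a conjugacy class of $\mathrm{GL}_n(F)$ with $\delta(C)=r\ge1$. Then*
$$\lceil n/r\rceil\le\operatorname{cn}(C)\le\lceil n/r\rceil+2 .$$

Both constants are optimal (Example 6.5). In particular, for $n\ge6$ every class with $r\ge2$ has $\operatorname{cn}(C)<n$, so only rank-one seeds can attain Cooke's maximum.

A class is *merely quadratic* if all its nonconstant invariant factors have degree two; then $r=n/2$. Theorem 5.2 also holds for conjugacy classes of $\mathrm{SL}_n(F)$, except that for merely quadratic ones we prove the upper bound $6$ in place of $4$ (Corollary 5.3).

### 1.2 Exact covering numbers

If $r<n/2$, we may rescale the seed $c$ so that $\rho_1(c)=r$. We then call its class *normalised*. The class is determined by the *moving action* $B\in\mathrm{GL}_r(F)$, the restriction of $c$ to $\operatorname{im}(c-I)$.

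**Theorem 6.4 (Exact filling criterion).** *Let $C$ be a normalised class with minimum rank $r$, moving action $B$ and determinant $d$. Assume that $n\ge r^2+26r$, or that $F=\mathbb F_2$ and $n>7r$. Put $s=kr-n$. Then $C^k=\mathcal D(d^k)$ if and only if $s\ge0$ and, for every $\zeta\in F\setminus\{0,1\}$:*

1. *$s+[\zeta^n\ne d^k]\ge\rho_\zeta(B)$;*
2. *if equality holds in (1), $s\ge1$, and $(B-\zeta I)(B-\beta I)=0$ for some $\beta\in F$, then $\beta^k=\zeta^{k-1}$.*

In this range $\operatorname{cn}(C)=\lceil n/r\rceil$ over $\mathbb F_2$. Over an infinite field, $\operatorname{cn}(C)=\lceil n/r\rceil+1$ whenever $n\not\equiv0,1\pmod r$. For $r=1$ and $B=(1)$ the conditions reduce to Cooke's formula. The criterion can fail at $n=r^2-r$ (Example 6.6). Outside the stated range we do not decide in general among the three values allowed by Theorem 5.2.

### 1.3 Prescribed classes

The upper bound rests on a result in which the classes may differ.

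**Theorem 4.5 (Prescribed classes).** *Let $n\ge3$, and let $C_1,\dots,C_k$ be noncentral classes of $\mathrm{GL}_n(F)$ with largest minimum rank $r$. Suppose they can be divided into two lists whose minimum ranks sum to at least $n$ and at least $\min(n,2r)$ respectively, neither list being a pair of merely quadratic classes. Then $C_1\cdots C_k$ is a determinant fibre. In particular, this holds whenever $\sum\delta(C_i)>n+3r$.*

### 1.4 Related work and contributions

- **Bounds for one class.** Liebeck and Shalev [10] determined covering numbers of classes in finite simple groups up to a constant factor. For simple algebraic groups, Liebeck and Simion [11] proved $\operatorname{cn}(C)\le120\dim G/\dim C$. Over arbitrary fields, the work of Lev [9], Bünger and Nielsen [1], and Knüppel and Nielsen [8] leads to the bound $2\lceil(n-1)/r\rceil+2$ for $(n,F)\neq(4,\mathbb F_2)$, by combining [2, Lemma 5.1, Propositions A.2 and A.5]. This is the best earlier all-field bound in terms of $r$ that we know. We halve its leading term and find the optimal additive constant.
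- **Exact values.** The determination of $\operatorname{cn}(C)$ in finite simple groups is posed in [6, Problem 4]. Sheinfeld [13] studies squares of very large classes. Over $\mathbb C$, products of prescribed classes are the subject of the Deligne–Simpson problem [3, 15], whose solution is expressed through root systems. Theorem 6.4 is explicit and holds over every field. Rodgers and Saxl [12] treat products of different classes in finite special linear groups in terms of class sizes.
- **Methods.** Our Bruhat-cell normal forms are in the spirit of Ellers and Gordeev [5]. The rank condition and quadratic exception of Proposition 3.1 have antecedents in work of Silva [14] and Simpson [15], and its proof uses pole assignment [17]. The induction in Section 4 is modelled on Sourour's factorisation theorem [16]. Section 6.2 is a matrix form of Katz's middle convolution [4, 7]. We prove all the forms of these tools that we need.

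### 1.5 Organisation of the paper

Section 2 develops normal forms, and Section 3 uses them to build cyclic products. Sections 4, 5 and 6 prove Theorems 4.5, 5.2 and 6.4 in turn.

## 2 Minimum rank and bordered matrices

### 2.1 Conventions

Classes are taken in the general linear group unless stated otherwise, and $\sim$ denotes conjugacy. The number of nonconstant invariant factors of $g$ is $q(g)=n-\delta(g)$. We call $g$ *cyclic* if $q(g)=1$, and *nice cyclic* if it also has a simple eigenvalue in $F$. Companion matrices $\operatorname{Comp}(f)$ have ones on the subdiagonal. The group of invertible upper triangular matrices is $\mathcal T$.

The identity $ab=b(b^{-1}ab)$ lets us reorder the classes in a factorisation without changing the product or the group generated by the factors. Once a product of classes fills its fibre, it continues to do so when further classes are appended.

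The *moving action* of any $g$ is its restriction to $\operatorname{im}(g-I)$. If $g=I+UW$ with $U$ injective and $W$ surjective, this action is similar to $I+WU$. Passing to it shortens each Jordan block at $1$ by one and preserves the other elementary divisors. It therefore determines the class of $g$ once $n$ is given.

A class is *normalised* if $1\le\rho_1(C)\le n/2$; then $\delta(C)=\rho_1(C)$. If $0<\delta(C)<n/2$, the first nonconstant invariant factor is linear, so a scalar multiple of $C$ is normalised. For a normalised class of minimum rank $r$ and any $m\ge2r$, we write $C[m]$ for the class in $\mathrm{GL}_m(F)$ with the same moving action. It is obtained by adding or deleting an identity summand, and is again normalised.

### 2.2 Bordering

We begin with the freedom left when a map is specified only on a hyperplane.

**Lemma 2.1 (Completion).** *Let $H$ be a hyperplane of $F^n$, let $c_0:H\to F^n$ be linear, and let $M$ be the largest $c_0$-invariant subspace of $H$. For every monic $g$ of degree $n-\dim M$, the map $c_0$ extends to a map similar to $c_0|_M\oplus\operatorname{Comp}(g)$.*

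*Proof.* Put $H_0=F^n$ and $H_{i+1}=\{x\in H:c_0x\in H_i\}$. The map $c_0$ embeds $H_i/H_{i+1}$ in $H_{i-1}/H_i$. So the chain loses one dimension at each step until it reaches $M=H_l$, where $l=n-\dim M$. Take $z\in H_{l-1}\setminus H_l$. Then $z,c_0z,\dots,c_0^{l-1}z$ is a basis of a complement to $M$, and only its last member lies outside $H$. Define the image of that member according to $g$. ∎

Transposing the case $M=0$ gives *pole assignment*: if $z$ is a cyclic vector for $y$, a functional $\chi$ can be chosen so that $y+z\chi$ is cyclic with any prescribed characteristic polynomial.

For $j\in\{2,3\}$ and $h\in\mathrm{GL}_{n-j}(F)$, define $\omega_j(h)\in\mathrm{GL}_n(F)$ to act as $h$ on $E=\langle e_j,\dots,e_{n-1}\rangle$, and on the other basis vectors by
$$\omega_2:\ e_1\mapsto e_n\mapsto e_1,\qquad\omega_3:\ e_2\mapsto e_1\mapsto e_n\mapsto e_2 .$$

**Lemma 2.2 (Bordering).** *Suppose the minimal polynomial of $c\in\mathrm{GL}_n(F)$ has degree at least $j$. There is a class $C'$ in $\mathrm{GL}_{n-j}(F)$, with $q(C')=\max(q(c)-1,1)$ if $n>j$, having the following property. For every $h\in C'$ we have $c\sim\omega_j(h)u$, for some $u\in\mathcal T$ whose diagonal block on $E$ is the identity.*

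*Proof.* Write the $F[x]$-module of $c$ as $M\oplus F[x]/(g)$, where $g$ is the minimal polynomial, of degree $l$. Form $N$ by multiplying the last invariant factor of $M$ by $(x-1)^{l-j}$. If $M=0$, take $N=F[x]/((x-1)^{l-j})$. Let $C'$ be the class of $N$.

The module $N$ contains a copy of $M$ with cyclic quotient. A cyclic module has a functional whose kernel contains no nonzero submodule. Pulling it back gives a functional $f$ on $N$ such that $M$ is the largest submodule in $\ker f$.

Identify $N$ with $(E,h)$. On $H=\langle e_1,\dots,e_{n-1}\rangle$ define
$$c_0e_i=\omega_j(h)e_i\quad(i<j),\qquad c_0x=hx+f(x)e_n\quad(x\in E).$$
Since $c_0$ is injective, an invariant subspace $S\subseteq H$ satisfies $S=c_0S$. Thus $S\subseteq H\cap c_0H$, which is $E$ for $j=2$ and $Fe_1+E$ for $j=3$. In the latter case $S\subseteq H\cap c_0(Fe_1+E)=E$. Invariance then forces $S\subseteq\ker f$, so the largest such $S$ is $M$.

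By Lemma 2.1, $c_0$ extends to a conjugate $\tilde c$ of $c$. The matrix $u=\omega_j(h)^{-1}\tilde c$ fixes $e_i$ for $i<j$ and sends $x\in E$ to $x+f(x)e_1$, as required. ∎

**Lemma 2.3 (Block form).** *Let $1\le p\le\min(\delta(c),n/2)$. There is a class $C'$ in $\mathrm{GL}_{n-2p}(F)$, with $\delta(C')=\min(\delta(c)-p,\,n-2p-1)$ if $2p<n$, such that for every $c'\in C'$:*

1. *$c$ is conjugate into $\omega_2^p(c')\mathcal T$;*
2. *if $\Sigma$ interchanges the outer blocks of $F^p\oplus F^{n-2p}\oplus F^p$, then*
$$c\sim\Sigma u_c,\qquad u_c=\begin{pmatrix}I&*&*\\0&c'&*\\0&0&*\end{pmatrix}.$$

*Proof.* Apply Lemma 2.2 with $j=2$ repeatedly. After $i<p$ steps the inner matrix has size $n-2i$ and $\max(q(c)-i,1)<n-2i$ invariant factors. It is therefore nonscalar, and we can continue. This gives (1), with middle diagonal block $c'$. It also gives (2) with some invertible block $R$ in place of $I$. Conjugation by $\operatorname{diag}(R,I,I)$ removes $R$. ∎

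### 2.3 Minimum rank of a product

The next lemma is essentially [8, Corollary 6.9]; see also [2, Proposition A.5]. The proof below needs no exception in dimension four.

**Lemma 2.4 (Rank addition).** *Any $a,b\in\mathrm{GL}_n(F)$ can be conjugated by elements of $\mathrm{SL}_n(F)$ so that $\delta(a^{-1}b)\ge\min(\delta(a)+\delta(b),n-1)$.*

*Proof.* We use induction on $n$, and may assume that neither matrix is scalar. By Lemma 2.3 with $p=1$, take $a=\Sigma u_a$ and $b=\Sigma u_b$, with $u_a,u_b$ block triangular and having middle blocks $a',b'$. Conjugation by $\operatorname{diag}(\theta,1,\dots,1)$ preserves this description, so it can be reached within $\mathrm{SL}_n(F)$.

Let $L$ be lower unitriangular, with off-diagonal entries only in its first column and last row. Put $t=\Sigma L\Sigma$, which is upper unitriangular. Then
$$a^{-1}tbt^{-1}\sim Lu_bt^{-1}u_a^{-1}\in L\operatorname{diag}(1,y,1)\,\mathcal T,\qquad y=b'a'^{-1}.$$
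For $n=2$, any $L\ne I$ makes this nonscalar.

For $n\ge3$, induction lets us choose $a',b'$ so that $\delta(y)\ge\min(\delta(a)+\delta(b)-2,\,n-3)$, with $y$ in rational canonical form. Choose $L$ so that $L\operatorname{diag}(1,y,1)$ is obtained from $\operatorname{diag}(1,y,1)$ by inserting ones in positions $(2,1)$ and $(n,n-1)$. This matrix is upper Hessenberg, with $\delta(y)+2$ nonzero subdiagonal entries. Right multiplication by $\mathcal T$ preserves both properties. The corresponding columns stay independent when any scalar matrix is subtracted, so the minimum rank is at least $\delta(y)+2$. ∎

A similar argument makes two matrices agree on a subspace while retaining rank on the quotient.

**Lemma 2.5 (Agreement on a subspace).** *Let $1\le p\le\min(\delta(a),\delta(b))$ and $2p<n$. After conjugating $a$ and $b$, there is a $p$-dimensional subspace $P$ with $a|_P=b|_P$ and $P\cap aP=0$, such that the map $Y$ induced by $a^{-1}b$ on $F^n/P$ satisfies*
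$$\delta(Y)\ge\min(\delta(a)+\delta(b)-p,\ n-2p).$$

*Proof.* Use Lemma 2.3(2), and let $P$ be the first block. By Lemma 2.4 we may arrange that $y=b'a'^{-1}$ has $\delta(y)\ge\min(\delta(a)+\delta(b)-2p,\,n-2p-1)$.

Conjugate $b$ by the block unitriangular matrix whose only off-diagonal block is $\tau$, in position $(1,2)$. This matrix fixes $P$ and $\Sigma P$ pointwise, so $a$ and $b$ still agree with $\Sigma$ on $P$. With bars denoting the induced maps on $F^n/P$,
$$Y=\bar u_a^{-1}\begin{pmatrix}I&0\\\tau&I\end{pmatrix}\bar u_b\ \sim\ \begin{pmatrix}y&*\\\tau y&*\end{pmatrix}.$$

Decompose the space of rows into $q(y)$ cyclic modules under $y$. Choose $\tau$ so that the rows of $\tau y$ include generators of $\min(p,q(y))$ of these modules. For each $\lambda\in\overline F$, the rows of $y-\lambda I$ and $\tau y$ then span a space of codimension at most $\max(q(y)-p,0)$. Hence $\delta(Y)\ge\min(\delta(y)+p,\,n-2p)$. ∎

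## 3 Cyclic products

Rank addition produces some cyclic matrix once the ranks sum to $n-1$. With one more unit of rank we can prescribe its characteristic polynomial, provided that polynomial has a simple root in $F$. Call a list of classes *exceptional* if $n\ge4$ and it consists of exactly two merely quadratic classes.

**Proposition 3.1 (Prescribed cyclic quotient).** *Let $C_1,\dots,C_k$ be a nonexceptional list of noncentral classes with $\sum\delta(C_i)\ge n$. Let $\lambda\in F^\times$, and let $K\in\mathrm{GL}_{n-1}(F)$ be cyclic with $\lambda\det K=\prod\det C_i$. Then there are $c_i\in C_i$ and $v\ne0$ such that:*

- *$c_1\cdots c_kv=\lambda v$;*
- *the product induces a map similar to $K$ on $F^n/Fv$;*
- *$v$ is not a common eigenvector of the $c_i$.*

*If $k=2$ and $n\ge3$, each $c_i$ can be chosen in a prescribed $\mathrm{SL}_n(F)$-orbit within $C_i$.*

*Proof.* **Reduction to two classes.** If $k\ge3$, keep one class, choosing it not merely quadratic if possible. Replace the others by a class in their product supplied by Lemma 2.4. The two ranks sum to at least $n$. If every original class was merely quadratic, the new class is cyclic. So the pair is nonexceptional.

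Thus assume $k=2$, and rescale one class so that $\lambda=1$. Order the classes so that $\delta(C_1)\ge\delta(C_2)$ and, if $n\ge4$, so that $C_1$ is not merely quadratic. Put $r=\min(\delta(C_2),\lfloor n/2\rfloor)$. Then $q(C_1)\le r$. If $n\ge4$, the minimal polynomial of $C_1$ has degree at least three.

**Two Bruhat cells.** Lemma 2.3 with $p=r$ leaves a scalar or empty middle block for $C_2$. So there is
$$b\in C_2\cap w_2\mathcal T,\qquad w_2=\omega_2^r(I).$$
Let $\kappa_m$ be the permutation matrix with $e_1\mapsto e_m$ and $e_i\mapsto e_{i-1}$ for $i>1$. Every invertible companion matrix lies in $\kappa_m^{-1}\mathcal T$. Taking inverses and conjugating shows that every cyclic class meets $\kappa_m\mathcal T$. We claim that there is
$$a\in C_1^{-1}\cap w_1\mathcal T,\qquad w_1=\begin{cases}\kappa_n&(r=1),\\ \omega_3\omega_2^{r-2}(\kappa_{n-2r+1})&(r\ge2).\end{cases}$$
For $r=1$ the class is cyclic. For $r\ge2$, Lemma 2.2 with $j=3$ leaves a class of size $n-3$ with at most $r-1$ invariant factors. Its minimum rank is at least $r-2$. If $r>2$, apply Lemma 2.3 with $p=r-2$. In either case the remaining class is cyclic, which proves the claim.

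Reading off the permutations gives
$$w_1e_1=w_2e_1=e_n,\qquad w_1e_2=w_2e_n=e_1,\qquad w_1e_{i+1}=w_2e_i\quad(2\le i<n).$$
Both cells are invariant under diagonal conjugation. Rescaling $e_1$ for $b$, we arrange that $ae_1=be_1\in Fe_n$. When $n\ge3$, rescaling $e_2$ separately for $a$ and $b$ places them in prescribed special linear orbits.

Now $g=a^{-1}b$ fixes $e_1$ and lies in $\mathcal Tw_1^{-1}w_2\mathcal T$. The induced map $\bar g$ on $F^n/Fe_1$ is upper Hessenberg with no zero on its subdiagonal. The vector $z=a^{-1}e_1$ is a nonzero multiple of $e_2$ modulo $e_1$, so it is cyclic for $\bar g$.

**Assigning the polynomial.** Pole assignment gives a functional $\psi$ on the quotient with $(I+z\psi)\bar g\sim K$. Since $\det\bar g=\det K$, we have $\psi(z)=0$. Regard $\psi$ as a functional on $F^n$, and put $t=I+e_1\psi a^{-1}$. This matrix has determinant one and fixes $e_1$ and $e_n$. The product
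$$a^{-1}(tbt^{-1})=(I+z\psi)\,g\,t^{-1}$$
fixes $v=e_1$ and induces $(I+z\psi)\bar g$ on the quotient. Its second factor sends $e_1$ into $Fe_n$, so $v$ is not a common eigenvector. ∎

Call a factorisation *free* if its factors have no common nonzero fixed vector.

**Corollary 3.2 (Nice cyclic targets).** *For a list as in Proposition 3.1, the product $C_1\cdots C_k$ contains every nice cyclic matrix $H$ of the correct determinant. If $1$ is not a multiple eigenvalue of $H$, the factorisation can be chosen free.*

*Proof.* Write $H\sim(\lambda)\oplus K$ with $\lambda$ a simple eigenvalue. Take $\lambda=1$ if $1$ is a simple eigenvalue. The product in Proposition 3.1 is similar to $H$, since $\lambda$ is not an eigenvalue of $K$. Under the last hypothesis any common fixed vector lies in $Fv$, and so is zero. ∎

The following consequence is a special case of Bünger and Nielsen's theorem [1], together with its scalar counterpart.

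**Lemma 3.3 (Two nice factors).** *Let $n\ge3$ and $\det X=d_1d_2\ne0$. Then $X=Z_1Z_2$, where $Z_i$ is nice cyclic of determinant $d_i$ and does not have $1$ as a multiple eigenvalue.*

*Proof.* Given $d,\sigma\in F^\times$, choose $u\in F$ so that $f=x^{n-1}+ux+(-1)^{n-1}d$ vanishes at neither $1$ nor $\sigma$. This excludes at most $|\{1,\sigma\}|<|F|$ values. Let $\mathcal H(d,\sigma)$ be the class of $\operatorname{Comp}((x-1)f)$.

If $X=\sigma I$, take $Z_1\in\mathcal H(d_1,\sigma)$ and $Z_2=\sigma Z_1^{-1}$. Otherwise Corollary 3.2 shows that the class of $X$ times $\mathcal H(d_2,1)^{-1}$ contains $\mathcal H(d_1,1)$. ∎

## 4 Products of prescribed classes

For seeds of small rank, we spend each letter on reducing the dimension by its rank. Freeness lets us lift the resulting factorisation back to the original space.

### 4.1 Reducing the dimension

**Lemma 4.1 (Lifting).** *Let $C_1,\dots,C_k$ be normalised classes of minimum rank at most $r$. Suppose $X$ fixes a subspace $P$ of codimension $m\ge2r$ pointwise, and the induced map on $F^n/P$ has a free factorisation in $C_1[m]\cdots C_k[m]$. Then $X=c_1\cdots c_k$, where $c_i\in C_i$ and the common fixed space of the $c_i$ is $P$.*

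*Proof.* Let $\bar c_i$ be the given factors. For arbitrary matrices $f_i$ put
$$c_i=\begin{pmatrix}I&f_i(\bar c_i-I)\\0&\bar c_i\end{pmatrix}\sim I\oplus\bar c_i .$$
The upper right block of their product is $\sum_if_i(\bar c_i-I)\bar c_{i+1}\cdots\bar c_k$. A vector killed by every $(\bar c_i-I)\bar c_{i+1}\cdots\bar c_k$ is fixed by $\bar c_k$, then by $\bar c_{k-1}$, and so on, and hence is zero. The rows of these matrices therefore span the space of all rows, and the block can be prescribed. Freeness on the quotient identifies the common fixed space as $P$. ∎

**Lemma 4.2 (Removing one letter).** *Let $C_1,\dots,C_k$ be normalised classes of minimum rank at most $r$. Suppose $1\le p\le\min(\delta(X),\delta(C_1))$ and $n-p\ge2r$. There is $Y\in\mathrm{GL}_{n-p}(F)$ with*
$$\det Y=\det X/\det C_1,\qquad\delta(Y)\ge\min(\delta(X)+\delta(C_1)-p,\ n-2p),$$
*such that a free factorisation of $Y$ in $C_2[n-p]\cdots C_k[n-p]$ yields a free factorisation of $X$ in $C_1\cdots C_k$.*

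*Proof.* Apply Lemma 2.5 with $a\in C_1$ and $b=X$. Lemma 4.1 factors $a^{-1}X$ with common fixed space $P$. Since $P\cap aP=0$, no nonzero vector of $P$ is fixed by $a$. ∎

### 4.2 The final letters

We hold back letters of total rank at least $2r$ for the end of the reduction.

**Lemma 4.3 (A free cyclic product).** *Let $R_1,\dots,R_l$ be normalised classes in $\mathrm{GL}_{2r}(F)$ whose minimum ranks sum to at least $2r$, with $l=2$ if $r=1$. Then some cyclic matrix has a free factorisation in $R_1\cdots R_l$.*

*Proof.* If $r\ge2$ and the list is nonexceptional, apply Corollary 3.2 to a class $\mathcal H(d,1)$. Otherwise there are two classes, of rank $r$ and with scalar moving actions $\beta_1I$ and $\beta_2I$. Let $Z$ be a single Jordan block of size $r$ with eigenvalue different from $(\beta_1-1)(\beta_2-1)$. Put
$$a=\begin{pmatrix}\beta_1I&I\\0&I\end{pmatrix}\in R_1,\qquad b=\begin{pmatrix}I&0\\Z&\beta_2I\end{pmatrix}\in R_2 .$$
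A common fixed vector $(x,y)$ has $y=(1-\beta_1)x$ and $Zx=(\beta_1-1)(\beta_2-1)x$, so it is zero. An eigenvector $(x,y)$ of $ab$ with eigenvalue $\mu$ is determined by $x$, and satisfies $\mu Zx=(\mu-\beta_1)(\mu-\beta_2)x$. Every eigenspace is therefore a line, and $ab$ is cyclic. ∎

**Proposition 4.4 (Reduction to dimension $2r+1$).** *Let $n>2r$, and let $C_1,\dots,C_j,R_1,\dots,R_l$ be normalised classes of minimum rank at most $r$, with the $R_i[2r]$ as in Lemma 4.3. Let $X$ have the determinant of their product. Suppose that some integer $t$ satisfies*
$$\max_i\delta(C_i)\le t\le\min(r,\delta(X)),\qquad t+\sum_i\delta(C_i)\ge n .$$
*Then $X$ has a free factorisation in $C_1\cdots C_jR_1\cdots R_l$.*

*Proof.* First let $n=2r+1$. In this case we use only that $X$ is nonscalar and $\delta(X)+\sum\delta(C_i)\ge n$. Let $K$ be the cyclic matrix from Lemma 4.3. Since $n$ is odd, no list is exceptional.

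Proposition 3.1 gives $c_i\in C_i$ such that $c_j^{-1}\cdots c_1^{-1}X$ fixes a vector $v$ and induces a conjugate of $K$ on the quotient. By Lemma 4.1, this matrix is a product from $R_1\cdots R_l$ with common fixed space $Fv$. If every $c_i$ fixed $v$, then so would $X$, contrary to Proposition 3.1. The factorisation is therefore free.

For $n>2r+1$, put $r_1=\delta(C_1)$ and $p=\min(r_1,n-2r-1)$. Since $n-2p\ge2r+1-p>t+r_1-p$, Lemma 4.2 gives $\delta(Y)\ge t+r_1-p$. If $p=r_1$, the hypotheses hold for $Y$ with the same $t$, and we use induction. Otherwise $n-p=2r+1$ and $\delta(Y)+\sum_{i>1}\delta(C_i)\ge n-p$, so the first case applies. ∎

**Theorem 4.5 (Prescribed classes).** *Let $n\ge3$. Two nonexceptional lists of noncentral classes, with largest minimum rank $r$ overall and rank sums at least $n$ and $\min(n,2r)$ respectively, together fill their determinant fibre. In particular, a list of noncentral classes fills its fibre if its rank sum exceeds $n+3r$.*

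*Proof.* If $2r\ge n$, factor the target by Lemma 3.3 and apply Corollary 3.2 to each list.

If $2r<n$, rescale the classes so that they are normalised. When $r=1$, move all but two members of the second list to the first. Let $X_0$ be the target. Remove from the first list a class of largest rank $t$. By Lemma 2.4 it contains a matrix $c$ with $\delta(c^{-1}X_0)\ge t$. Apply Proposition 4.4 to $c^{-1}X_0$, with the second list as the $R_i$.

For the last assertion, take a minimal sublist with rank sum greater than $n$. Its sum is at most $n+r$, so the complementary sum exceeds $2r$. An exceptional list has sum $n$ and forces $2r\ge n$. Hence neither list is exceptional. ∎

## 5 Covering by one class

### 5.1 Merely quadratic classes

One family escapes Theorem 4.5 at the required length. We include dimension two for use in Section 6.

**Proposition 5.1 (Four quadratic letters).** *Let $C\subseteq\mathrm{GL}_{2r}(F)$ have $r$ invariant factors equal to $f=x^2-\tau x+\nu$. If $r\ge2$, then $C^4$ fills its fibre. The same holds if $r=1$, $|F|\ge3$ and $(F,f)\ne(\mathbb F_3,x^2+1)$.*

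*Proof.* Put $\Omega_r=C^{-1}C$. Since $\nu c^{-1}\sim c$ for $c\in C$, we have $C^2=\nu\Omega_r$. We must therefore show that $\Omega_r^2=\mathrm{SL}_{2r}(F)$. The set $\Omega_r$ contains $I$ and is closed under conjugation and inversion. Also $\Omega_r\oplus\Omega_{r'}\subseteq\Omega_{r+r'}$.

Let $a=\begin{pmatrix}0&-\nu I\\I&\tau I\end{pmatrix}$. We use three families of elements $a^{-1}tat^{-1}$. The first also appears in the proof of [2, Proposition A.5], where it is credited to Knüppel and Nielsen.

**(a)** Taking $t=\operatorname{diag}(Z^{-1},I)$ gives $\begin{pmatrix}Z&\tau(I-Z^{-1})\\0&Z^{-1}\end{pmatrix}$. Thus $Z\oplus Z^{-1}\in\Omega_r$ whenever $Z$ and $Z^{-1}$ have no common eigenvalue.

**(b)** For $r=1$, taking $t=I+sE_{12}$ with $s\ne0$ gives a nonscalar matrix of trace $2+s^2/\nu$.

**(c)** For $r=2$, replace $a$ by $c\oplus c$, where $c=\operatorname{Comp}(f)$, and take $t=\begin{pmatrix}I&E_{12}\\0&I\end{pmatrix}$. Since $E_{12}c-cE_{12}$ is invertible, we obtain $J\oplus J\in\Omega_2$, where $J$ is a $2\times2$ transvection.

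**Fields with at least four elements.** Fix $\lambda\ne0,\pm1$. For a scalar target $\zeta I$ with $\zeta^{2r}=1$, let $Z=\operatorname{Comp}(x^r-\lambda)$ and $Y=Z\oplus Z^{-1}$. As $\zeta^r=\pm1$, we have $\zeta Y^{-1}\sim\zeta Z\oplus(\zeta Z)^{-1}$. By (a), both $Y$ and $\zeta Y^{-1}$ lie in $\Omega_r$, so $\zeta I\in\Omega_r^2$.

Next, $\Omega_r$ contains a nice cyclic matrix $H=\operatorname{diag}(\lambda,\lambda^{-1})\oplus K$, with $K$ absent if $r=1$. For $r=2$, take $K$ from (b) with trace different from $\lambda+\lambda^{-1}$; at most two values of $s$ are excluded. For $r\ge3$, take $K=Z\oplus Z^{-1}$ with $Z$ of size $m=r-1$, chosen as follows.

- If $F$ is infinite, $Z$ is a Jordan block with eigenvalue outside $\{0,\pm1,\lambda^{\pm1}\}$.
- If $|F|=Q$, then $Z$ is multiplication by a generator of $\mathbb F_{Q^m}^\times$. Its eigenvalues lie outside $F$. No two are mutually inverse, since $Q^i+1<Q^m-1$ for $i<m$.

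For nonscalar $X\in\mathrm{SL}_{2r}(F)$, apply Corollary 3.2 to the three classes of $X$, $a^{-1}$ and $a$. It puts a conjugate of $H$ in $X\Omega_r$, so $X\in\Omega_r^2$.

**Dimension two over $\mathbb F_2$ and $\mathbb F_3$.** The matrices in $\mathrm{SL}_2(F)$ without an eigenvalue in $F$ form one class, and this class lies in $\Omega_1$. For $\nu=1$, use (b). Over $\mathbb F_3$ with $\nu=-1$, use $-c^2$ if $\tau\ne0$, when $c$ has order eight. If $\tau=0$, use the product of $\operatorname{diag}(1,-1)$ and the coordinate swap. It follows that $\pm I\in\Omega_1^2$.

Over $\mathbb F_3$ with $f\ne x^2+1$, we also have $-J\in\Omega_1$. This comes from (a) with $Z=-1$ if $\tau\ne0$, and from (b) otherwise. Since $(-J)^2\sim J$, all five $\mathrm{GL}_2$-classes in $\mathrm{SL}_2(\mathbb F_3)$ lie in $\Omega_1^2$. This settles $r=1$.

**Quadratic unipotent targets over $\mathbb F_2$ and $\mathbb F_3$.** Let $r\ge2$ and $(X-I)^2=0$. Then $X\sim\begin{pmatrix}I&S\\0&I\end{pmatrix}$ with $S=I_e\oplus0$ of size $r$. By (c), a matrix of this block shape lies in $\Omega_r$ whenever its upper right block has even rank. The identities
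$$\begin{pmatrix}1&0\\0&0\end{pmatrix}=\begin{pmatrix}1&1\\1&0\end{pmatrix}-\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad I_3=(E_{11}+E_{23})+(E_{22}-E_{23}+E_{33})$$
show that $S$ is always a sum of two matrices of even rank. Hence $X\in\Omega_r^2$.

Over $\mathbb F_3$ we also have $-X\in\Omega_r^2$. For $f=x^2+1$ this holds because $-C=C$. For other $f$ it follows blockwise from $\Omega_1^2=\mathrm{SL}_2(\mathbb F_3)$.

**All targets over $\mathbb F_2$ and $\mathbb F_3$.** We use induction on $r\ge2$. Let $X\in\mathrm{SL}_{2r}(F)$.

- If $\delta(X)<r$, then $X\sim(\pm I_2)\oplus X'$, and induction applies for $r\ge3$. For $r=2$, either $X$ or $-X$ is the identity or a transvection, and was just treated.
- Suppose $\delta(X)\ge r$ and $X$ is not merely quadratic. By Corollary 3.2, both $CX$ and $CC^{-1}C$ meet any given nice cyclic class of determinant $\det C$. The second set is closed under conjugation, so $X\in\Omega_r^2$.
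- Suppose $X$ is a sum of $r$ copies of a nonscalar $2\times2$ block $G$. If $\det G=1$, then either $G$ has no eigenvalue in $F$ or $G\sim\pm J$, and both cases are done. Otherwise $F=\mathbb F_3$, $\det G=-1$ and $r$ is even, so it suffices to reach $G\oplus G$. If $G^2=I$, this is similar to $I_2\oplus(-I_2)$. If not, $G$ has order eight and $G\oplus G=(G\oplus G^{-1})(I\oplus G^2)\in\Omega_2^2$. ∎

### 5.2 The two-sided bound

**Theorem 5.2 (Covering by one class).** *For $n\ge3$ and $\delta(C)=r\ge1$, we have $\lceil n/r\rceil\le\operatorname{cn}(C)\le\lceil n/r\rceil+2$.*

*Proof.* Choose $\lambda\in\overline F$ with $\rho_\lambda(C)=r$. If $kr<n$, any $k$ letters have a common $\lambda$-eigenvector, so their product has eigenvalue $\lambda^k$. The matrix $\operatorname{Comp}(x^n+ux+(-1)^nd^k)$ lies in $\mathcal D(d^k)$, and has this eigenvalue for at most one $u\in F$. This proves the lower bound.

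For the upper bound, use Proposition 5.1 if $C$ is merely quadratic. Otherwise apply Theorem 4.5 to lists of $\lceil n/r\rceil$ copies and two copies of $C$. ∎

**Corollary 5.3 (Special linear classes).** *Let $n\ge3$, and let $C$ be a noncentral conjugacy class of $\mathrm{SL}_n(F)$. The bounds of Theorem 5.2 hold if $C$ is not merely quadratic. If $C$ is merely quadratic, then $C^6=\mathrm{SL}_n(F)$.*

*Proof.* The lower bound is unchanged. A matrix with a one-dimensional direct summand has centralising elements of every determinant, so its special and general linear orbits coincide. This settles the case $2r<n$. It also applies to every nice cyclic matrix.

Let $2r\ge n$. If $C$ is not merely quadratic, the last clause of Proposition 3.1 shows that $C^2$ contains every nice cyclic matrix of determinant one. Lemma 3.3 then gives $C^4=\mathrm{SL}_n(F)$. If $C$ is merely quadratic, $C^2$ contains a cyclic matrix by Lemma 2.4, and the same argument applies to $C^3$ in place of $C^2$. ∎

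## 6 Exact covering numbers

Throughout this section $C$ is normalised, with minimum rank $r$, moving action $B$ and determinant $d=\det B$. We put $s=kr-n$. Targets far from the scalars need no spare rank. For targets close to a scalar, we transfer the problem to a smaller dimension.

### 6.1 Targets far from the scalars

**Proposition 6.1 (No spare letters).** *Suppose $kr\ge n\ge6r$. Every $X\in\mathcal D(d^k)$ with $\delta(X)\ge3r$ has a free factorisation in $C^k$.*

*Proof.* If $n>6r$, then $k\ge7$. Apply Lemma 4.2 with $p=\min(r,n-6r)$. We obtain $\delta(Y)\ge3r$, and $(k-1)r\ge\max(n-r,6r)=n-p$. By induction we may therefore assume $n=6r$.

Lemma 2.3 with $p=3r$ gives $X\sim\begin{pmatrix}0&S\\I&S'\end{pmatrix}$, where $\det(-S)=d^k$. By Lemma 3.3, write $-S=Z_1Z_2$ with determinants $d^3$ and $d^{k-3}$. Conjugation by $\begin{pmatrix}I&Z_1\\0&I\end{pmatrix}$ gives
$$X\sim\begin{pmatrix}Z_1&0\\I&I\end{pmatrix}\begin{pmatrix}I&S'-Z_1-Z_2\\0&Z_2\end{pmatrix}.$$
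The two factors fix complementary subspaces pointwise, and induce $Z_1$ and $Z_2$ on the respective quotients. By Corollary 3.2, these quotient maps have free factorisations into $3$ and $k-3$ letters of $C[3r]$. Lift both by Lemma 4.1. The two common fixed spaces meet trivially, so the combined factorisation is free. ∎

### 6.2 Change of origin

Let $U_i$ be $m\times r$ matrices and $W_i$ be $r\times m$ matrices, for $1\le i\le k$. Form the block row $U=(U_i)$ and the block column $W=(W_i)$. Write uniquely
$$WU=L-T,$$
where $T$ is block upper unitriangular and $L$ is block lower triangular. The diagonal blocks of $L$ are $I+W_iU_i$. Expanding $T^{-1}=\sum_j(I-T)^j$ gives
$$\prod_{i=1}^k(I+U_iW_i)=I+U(T^{-1}W),\qquad T^{-1}L=I+(T^{-1}W)U.\tag{6.1}$$
These two matrices have eigenspaces of equal dimension at every scalar other than $1$. Dividing $L$ by $\zeta$ will exchange one factorisation problem for another.

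**Proposition 6.2 (Necessary conditions).** *Let $X\in C^k$ and $\zeta\in F\setminus\{0,1\}$. Then $s+\rho_\zeta(X)\ge\rho_\zeta(B)$. If equality holds, $s\ge1$ and $(B-\zeta I)(B-\beta I)=0$, then $\beta^k=\zeta^{k-1}$.*

*Proof.* Write the letters as $I+U_iW_i$ with $W_iU_i=B-I$, and put $Y=T^{-1}L$. By (6.1), the matrix $\zeta^{-1}L-T$ has rank $m=s+\rho_\zeta(X)$. Its diagonal blocks are $\zeta^{-1}B-I$, which proves the inequality.

Factor $\zeta^{-1}L-T=W'U'$ through $F^m$. If $m=\rho_\zeta(B)$, each $W_i'U_i'$ has rank $m$, so $W_i'$ is injective and $U_i'$ is surjective. The quadratic relation then gives $I+U_i'W_i'=(\beta/\zeta)I$. By (6.1) for the primed matrices, any eigenvalue of $\zeta^{-1}Y$ other than $1$ equals $(\beta/\zeta)^k$.

If $s\ge1$, then $Y$ has eigenvalue $1$, because $\rho_1(Y)\le n<kr$. Thus $\zeta^{-1}=(\beta/\zeta)^k$. ∎

For the converse, fix $s\ge0$, $X\in\mathcal D(d^k)$ and $\zeta\in F\setminus\{0,1\}$. Put $m=s+\rho_\zeta(X)$, and let $A\in\mathrm{GL}_m(F)$ be the moving action of $\zeta^{-1}(X\oplus I_s)$. Call a pair $(U',W')$ of sizes $m\times r$ and $r\times m$ *admissible* if $W'U'=\zeta^{-1}B-I$. The associated letter $I+U'W'$ has determinant $\zeta^{-r}d$, and $\det A=(\zeta^{-r}d)^k$. Admissibility is preserved by changes of basis in $F^m$.

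**Lemma 6.3 (Transfer).** *Suppose $A=\prod_{i=1}^k(I+U_i'W_i')$ with admissible pairs. Suppose also that, after omitting any one index, the kernels of the $W_j'$ meet trivially and the images of the $U_j'$ span $F^m$. Then $X\in C^k$.*

*Proof.* Write $W'U'=L'-T$ as above, and put $L=\zeta L'$ and $Y=T^{-1}L$. The map $T^{-1}W'$ is injective and $U'$ is surjective. By (6.1), $\zeta^{-1}Y$ therefore has moving action $A$. Hence $Y\sim X\oplus I_s$.

It follows that there are matrices $U$ and $N$, of sizes $n\times kr$ and $kr\times n$, with $Y-I=NU$ and $X-I=UN$. Put $W=TN$. Then $WU=L-T$, so $W_iU_i=B-I$ and $X=\prod(I+U_iW_i)$.

It remains to show that $U_i$ is injective and $W_i$ is surjective, for then $I+U_iW_i\in C$. Suppose $U_iy=0$. Then $By=y$. The off-diagonal blocks of $WU$ are nonzero multiples of those of $W'U'$, so $W_j'U_i'y=0$ for all $j\ne i$. Thus $U_i'y=0$, giving $By=\zeta y$, and so $y=0$. The transposed argument treats $W_i$. ∎

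### 6.3 The filling criterion

**Theorem 6.4 (Exact filling criterion).** *Assume that $n\ge r^2+26r$, or that $F=\mathbb F_2$ and $n>7r$. Then $C^k=\mathcal D(d^k)$ if and only if $s\ge0$ and, for every $\zeta\in F\setminus\{0,1\}$:*

1. *$s+[\zeta^n\ne d^k]\ge\rho_\zeta(B)$;*
2. *if equality holds in (1), $s\ge1$ and $(B-\zeta I)(B-\beta I)=0$ for some $\beta\in F$, then $\beta^k=\zeta^{k-1}$.*

*Proof.* Necessity follows from Theorem 5.2 and from Proposition 6.2 applied to $\zeta\operatorname{diag}(d^k\zeta^{-n},1,\dots,1)$.

Conversely, assume the conditions and let $X\in\mathcal D(d^k)$. By Theorem 5.2 and Proposition 6.1, we may assume $s<2r$ and $\delta(X)<3r$. Then $\delta(X)=\rho_\zeta(X)$ for some $\zeta\in F^\times$. If $\zeta=1$, we have $X\sim X_0\oplus I$ with $X_0\in\mathrm{GL}_{6r}(F)$. Since $k\ge8$, Theorem 5.2 applied to $C[6r]$ gives the result. This completes the proof over $\mathbb F_2$.

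Now let $\zeta\ne1$, so that $|F|\ge3$ and $k\ge r+26$. Use the notation of Lemma 6.3, and put $\rho=\rho_\zeta(B)$. Since $\rho_\zeta(X)\ge[\zeta^n\ne d^k]$, condition (1) gives $\rho\le m<5r$.

Factor $\zeta^{-1}B-I=W_0U_0$ through $F^\rho$. Whenever $m-\rho=m_1+m_2$, the pairs
$$U'=\begin{pmatrix}U_0\\U_1\\0\end{pmatrix},\qquad W'=\begin{pmatrix}W_0&0&W_1\end{pmatrix}$$
are admissible, where $U_1$ is any matrix with $m_1$ rows and $W_1$ is any matrix with $m_2$ columns.

**The case $m>\rho$.** Taking $m_1=0$, we can give $W'$ rank $\min(m,r)$. Five conjugates of this pair can be chosen with no common kernel; use each of them twice. Choose ten further pairs in the dual way. These twenty pairs meet the kernel and image conditions of Lemma 6.3.

At least $r+6$ letters remain. It suffices to find one admissible letter whose class $C'$ fills its fibre in $r+6$ steps. This is automatic if $m=1$. Otherwise there are three ranges.

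- **$2\le m\le r+1$.** Arrange that $U_1W_0\ne0$ if $\rho\ge1$, and that $U_1W_1\ne0$ if $\rho=0$. The letter is then nonscalar and has eigenvalue $1$. Theorem 5.2, or Proposition 5.1 when $m=2$, gives $\operatorname{cn}(C')\le m+2\le r+3$.
- **$r+2\le m\le2r$.** If $m-\rho\ge4$, arrange that $\operatorname{rank}U_1W_1=2$. Otherwise $r-\rho\le1$ and $m-\rho\ge2$, so we can give both $U'$ and $W'$ rank $r\ge2$. In either case the fixed space of the letter has dimension and codimension at least two. Thus $\delta(C')\ge2$, and $\operatorname{cn}(C')\le r+2$.
- **$m>2r$.** Give both $U'$ and $W'$ rank $r$. Then $\delta(C')=r$, and $\operatorname{cn}(C')\le7$.

**The case $m=\rho$.** Here $W_0$ is injective and $U_0$ is surjective, so the kernel and image conditions hold automatically. We need $A\in(C')^k$, where $C'$ is the class of $I+U_0W_0$. For $m\le1$ the determinant suffices, so let $m\ge2$.

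Equality holds in (1), and $\rho_\zeta(X)\le1$. Hence $s\ge1$, and $A$ is similar either to $\zeta^{-1}I_s$ or to $\zeta^{-1}(I_s\oplus\xi)$ for a scalar $\xi$.

If $C'$ is noncentral, Theorem 5.2 or Proposition 5.1 applies, except to the class with polynomial $x^2+1$ in $\mathrm{GL}_2(\mathbb F_3)$. In that case $(C')^k$ is the quaternion group. It contains $A$, since a diagonal matrix of determinant one is then $\pm I$.

If $C'=\{(\beta/\zeta)I\}$, then $(B-\zeta I)(B-\beta I)=0$. Condition (2) gives $(C')^k=\{\zeta^{-1}I\}$, and comparison of determinants gives $A=\zeta^{-1}I$.

In every case Lemma 6.3 yields $X\in C^k$. ∎

### 6.4 Sharpness

**Example 6.5 (Both bounds are attained).** Over $\mathbb F_2$, Theorem 6.4 gives $\operatorname{cn}(C)=\lceil n/r\rceil$ for every class with $n>7r$.

For the upper bound, let $r\ge2$ divide $n$, with $n\ge2r$, and take $B=I_r$. Suppose $F$ contains an element $\zeta$ with $\zeta^n=1\ne\zeta^{n/r}$, as $\mathbb C$ always does. At $k=n/r+1$ we have $s=r=\rho_\zeta(B)$. Proposition 6.2 with $\beta=1$ shows that $\zeta I\notin C^k$. Therefore $\operatorname{cn}(C)=n/r+2$.

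**Example 6.6 (The quadratic range is needed).** Let $F=\mathbb C$, $r\ge3$, $n=r(r-1)$ and $k=r$. Let $B$ be a transvection in $\mathrm{GL}_r(\mathbb C)$. Then $s=r$, and conditions (1) and (2) hold.

Suppose $\zeta I\in C^r$ for a primitive $n$th root of unity $\zeta$. In the proof of Proposition 6.2 we then have $Y\sim\zeta I_n\oplus I_r$ and $m=r$. The primed letters are $r$ conjugates of $\zeta^{-1}B$, and their product is $\zeta^{-1}I_r$. Thus the nonidentity scalar $\zeta^{r-1}I_r$ is a product of $r$ transvections in dimension $r$. This is impossible by [2, Corollary 4.5]. So $C^r$ does not fill its fibre, and Theorem 6.4 does not extend to $n=r^2-r$.
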